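\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Cat}{\mathtt{Cat}}

\title[Thick flag complexes and intersecting dissections]{Thick flag complexes and intersecting families of dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conjecture of Olarte, Santos, Spreer and Stump that in a pure flag complex without boundary, no intersecting family of facets is larger than the largest vertex star. We prove it when every ridge lies in at least $8\log_2(1/p)+33$ facets, where $p$ is the proportion of facets in a largest star. This condition does not involve the dimension. It follows that their conjecture on $(m+2)$-angulations of a convex polygon holds for all polygons when $m\geq 97$, and that their conjecture on generalized cluster complexes holds in all types and ranks when $m$ exceeds an absolute constant. A second argument, which reads dissections as lattice paths and represents them by projections in a von Neumann algebra, treats every $m\geq2$ and all large polygons. Hence for $m\geq 2$ the conjecture on $(m+2)$-angulations holds with at most finitely many exceptions. In each of these results the stars are the only extremal families.
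\end{abstract}

\maketitle

\section{Introduction}

An {\em $(m+2)$-angulation} of a convex $(mn+2)$-gon is a set of $n-1$ non-crossing diagonals that cut it into $n$ cells, each an $(m+2)$-gon. Their number is the Fuss--Catalan number
$$\Cat_n=\frac{1}{mn+1}\binom{(m+1)n}{n}.$$
A family of sets is {\em intersecting} if any two of its members have a common element. An {\em ear} is a diagonal that cuts off a single cell, and the $(m+2)$-angulations containing a fixed ear form an intersecting family of size $\Cat_{n-1}$. Kalai and Meagher conjectured that for triangulations no intersecting family is larger; see~\cite[Section 5.4]{Ell}.

Olarte, Santos, Spreer and Stump~\cite{OSSS} placed this question in a wider setting. A pure simplicial complex is {\em pure-EKR} if some intersecting family of facets of maximum size is the star of a vertex, and {\em strictly pure-EKR} if every such family is a star. They conjectured that a pure flag complex is pure-EKR whenever each ridge lies in at least two facets~\cite[Conjecture 1.2]{OSSS}. They singled out the complex $\Delta_{m,n}$ whose facets are the $(m+2)$-angulations~\cite[Conjecture 1.5]{OSSS}, and the generalized cluster complexes $\Delta^m(\Phi)$ of Fomin and Reading~\cite{FR05}, of which $\Delta_{m,n}$ is the case $\Phi=A_{n-1}$~\cite[Conjecture 1.6]{OSSS}.

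These conjectures are proved in~\cite{OSSS} in dimension at most three, which covers $n\leq5$, and the last two were checked by computer for $m+n\leq 8$. Holroyd, Spencer and Talbot~\cite{HST} had treated the clique complexes of complete multipartite graphs. For triangulations, Leader and Tan~\cite{LT} recently proved the conjectured bound under stronger hypotheses, for instance that any two members share a diagonal at a fixed vertex. We have found no value of $m$ for which the literature treats infinitely many $n$.

Call a pure complex {\em $K$-thick} if every ridge lies in at least $K$ facets. The complexes $\Delta^m(\Phi)$ are $(m+1)$-thick. Our main results are the following.

\medskip
\noindent{\bf Theorem~\ref{thm:thick}.}
Let $\Delta$ be a $K$-thick flag complex whose largest star contains a proportion $p$ of the facets. If $K\geq 8\log_2(1/p)+33$, then $\Delta$ is strictly pure-EKR.

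\medskip
\noindent{\bf Corollary~\ref{cor:largem}.}
If $m\geq 97$, then $\Delta_{m,n}$ is strictly pure-EKR for all $n\geq2$. There is an absolute constant $m_0$ such that $\Delta^m(\Phi)$ is strictly pure-EKR for all $m\geq m_0$ and all finite crystallographic root systems $\Phi$.

\medskip
\noindent{\bf Theorem~\ref{thm:main}.}
For all but finitely many pairs $(m,n)$ with $m,n\geq2$, an intersecting family of $(m+2)$-angulations of the $(mn+2)$-gon has at most $\Cat_{n-1}$ members, with equality only for the star of an ear.

\medskip
Theorem~\ref{thm:thick} rests on {\bf Lemma~\ref{lem:greedy}}, which builds two disjoint facets one vertex at a time. Its bookkeeping by a product of two densities goes back to Frankl and R\"odl~\cite{FR87}. We insert it into the spread approximation method of Kupavskii and Zakharov~\cite{KZ}, where it replaces the spread lemma and avoids the loss of a factor logarithmic in the dimension.

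For small $m$ there is no room to lose constants. Here we work with lattice paths, as do von Bell and Yip~\cite{BY}. Extending a bijection of Ceballos, Padrol and Sarmiento~\cite{CPS}, they read the faces of the $\nu$-associahedron in post-order as lattice paths, and obtained an acyclic matching from the order of the steps. We use a similar reading to put dissections in a triangular order. In {\bf Proposition~\ref{prop:domination}} this order shows that the size of a family of dissections is a lower bound for the trace of a certain projection. That trace is bounded above in {\bf Proposition~\ref{prop:hoffman}}.

Three things are not settled here: the general conjecture without our thickness hypothesis, the exact bound for $m=1$, and a finite set of pairs with $2\leq m\leq 96$, which we have not made explicit.

Section~\ref{sec.thick} deals with general flag complexes. Section~\ref{sec.paths} contains the application to large $m$ and the estimates on lattice paths. The projections are introduced in Section~\ref{sec.model}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec.main}.

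\section{Thick flag complexes}\label{sec.thick}

A simplicial complex is {\em flag} if every set of pairwise adjacent vertices is a face. In this section $\Delta$ is a finite, pure, $K$-thick flag complex of dimension at least zero, and $K\geq3$.

\begin{definition}
Let $\mu$ be the uniform probability measure on the facets of $\Delta$. The {\em star} $\calS_A$ of a face $A$ is the set of facets containing $A$, and $p=\max_v\mu(\calS_v)$. For disjoint faces $A$ and $B$, let $\Omega(A,B)$ be the set of facets that contain $A$ and are disjoint from $B$. The {\em share} of a vertex in a nonempty family is the proportion of members that contain it. Two families are {\em cross-intersecting} if every member of one meets every member of the other.
\end{definition}

We write $A+v$ and $A-v$ for adding and removing a vertex. Flagness enters this section only through the next lemma.

\begin{lemma}\label{lem:flip}
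The set $\Omega(A,B)$ is nonempty. The share in $\Omega(A,B)$ of a vertex $v\notin A$ is at most $1/(K-1)$, and it is at most $1/K$ if $B+v$ is a face. In particular $\mu(\calS_{A+v})\leq\mu(\calS_A)/K$.
\end{lemma}

\begin{proof}
Let $T$ be a facet containing $A+v$. The vertices $x$ for which $T-v+x$ is a facet are pairwise non-adjacent, since $\Delta$ is pure and flag. There are at least $K$ of them, including $v$, and a face contains at most one. If $v\in B$, then replacing $v$ by another such $x$ decreases $|T\cap B|$. Repeating this proves the first claim.

Now let $T\in\Omega(A,B)$. There are at least $K-2$ choices of $x\neq v$ with $T-v+x\in\Omega(A,B)$, and at least $K-1$ if $B+v$ is a face. For fixed $v$ the facet $T-v+x$ determines $T$, because $x$ is its only vertex not adjacent to $v$. The bounds follow.
\end{proof}

\begin{proposition}\label{prop:expansion}
Let $\calF\subseteq\Omega(A,B)$ and $\calG\subseteq\Omega(B,A)$ be cross-intersecting, with densities $X$ and $Y$ in these two sets. Then $Y\leq(1-X)^{K-1}$.
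\end{proposition}

\begin{proof}
Put $Z=1-X$ and $k=K-1$. Suppose that $Y>Z^k$, with $|A|+|B|$ as large as possible. If $B$ were a facet, then $\calG=\{B\}$ would force $\calF=\emptyset$ and $Z=1$. So $B$ is not a facet.

All facets have the same size, so the shares of the vertices outside $B$ have the same positive sum in $\calG$ as in $\Omega(B,A)$. Hence some $v\notin B$ has a share $\pi'>0$ in $\Omega(B,A)$ and a share at least $\pi'$ in $\calG$. Let $\pi$ be its share in $\Omega(A,B)$. Let $Y_1$ and $Y_0$ be the densities of $\calG$ among the facets of $\Omega(B,A)$ with and without $v$, and define $Z_1$ and $Z_0$ in the same way for $\Omega(A,B)\setminus\calF$.

The proposition holds for the pair $(A,B+v)$, so $Z^k<Y\leq Y_1\leq Z_0^k$. Thus $Z_0>Z$, which implies $\pi>0$ and $Z>0$. Both $A+v$ and $B+v$ are faces, so $\pi,\pi'\leq1/K$. From $Z=\pi Z_1+(1-\pi)Z_0$ we get $Z_1=(1-u)Z$ and $Z_0\leq(1+u/k)Z$ for some $u\in(0,1]$. The proposition also holds for $(A+v,B)$, so
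$$Y\leq\pi'Z_0^k+(1-\pi')Z_1^k\leq Z^k\bigl(\pi'e^u+(1-\pi')(1-u)\bigr)\leq Z^k,$$
where we used $e^u\leq1+2u$ and $\pi'\leq1/3$. This is a contradiction.
\end{proof}

It follows that a large intersecting family cannot be very close to a star unless it is one.

\begin{corollary}\label{cor:gap}
Let $\calF$ be intersecting with $\mu(\calF)\geq p$, and let $\delta=\mu(\calF\setminus\calS_v)$ for some vertex $v$. If $(\delta/p)^{K-2}<p$, then $\calF=\calS_v$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:expansion} to $\calF\cap\calS_v$ and $\calF\setminus\calS_v$, with $A=\{v\}$ and $B=\emptyset$. Here $X\geq(p-\delta)/p$ and $Y\geq\delta$, so $\delta\leq(\delta/p)^{K-1}$. By the hypothesis this forces $\delta=0$, and then $\mu(\calF)\geq p$ gives $\calF=\calS_v$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $r$ be a positive integer with $K\geq4r+9$. Let $\calF\subseteq\Omega(A,B)$ and $\calG\subseteq\Omega(B,A)$ have densities $X$ and $Y$ with $XY>2^{-r}$. If every vertex outside $B$ has share at most $1/(r+2)$ in $\calG$, then some member of $\calF$ is disjoint from some member of $\calG$.
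\end{lemma}

\begin{proof}
For $v\notin A\cup B$, write $s,s',\pi,\pi'$ for its shares in $\calF$, $\calG$, $\Omega(A,B)$, $\Omega(B,A)$. If $s>0$, we can {\em give $v$ to $A$}: replace $A$ by $A+v$, keep the members of $\calF$ that contain $v$, and keep the members of $\calG$ that do not. Giving $v$ to $B$ is defined symmetrically. These two moves multiply $XY$ by
\begin{equation}\label{eq:factors}
\frac{s}{\pi}\cdot\frac{1-s'}{1-\pi'}\qquad\text{and}\qquad\frac{s'}{\pi'}\cdot\frac{1-s}{1-\pi}
\end{equation}
respectively. We will make moves that never decrease $XY$, until $A$ or $B$ is a facet. This facet then belongs to one family and is disjoint from all members of the other, which is nonempty.

Let $M$ be the largest share in $\calF$ of a vertex outside $A$, and let $M'$ be the largest share in $\calG$ of a vertex outside $B$. Put $\lambda=\min(M,M')$. Giving a vertex to $A$ raises $M'$ to at most $M'/(1-M')$, so it lowers $1/M'$ by at most one. The symmetric statement holds for $B$.

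Suppose first that $M,M'\leq1/(r+2)$. As in the proof of Proposition~\ref{prop:expansion}, some $v\notin A$ has $s\geq\pi>0$. If $s'\leq\pi'$, then the first factor in~\eqref{eq:factors} is at least one. Otherwise $0<\pi'<s'\leq1/2$ and $\pi\leq s\leq1/2$, so the product of the two factors is
$$\frac{s(1-s)\,s'(1-s')}{\pi(1-\pi)\,\pi'(1-\pi')}\geq1.$$
In both cases one of the two moves does not decrease $XY$. We make it and call it {\em light}. Afterwards $1/\lambda\geq r+1$.

Suppose next that $M\geq M'$ and $M>1/(r+2)$, the remaining case being symmetric. Give to $A$ a vertex with $s=M$, and call this move {\em heavy}. It lowers $1/\lambda$ by at most one. Provided that $\lambda\leq1/2$, Lemma~\ref{lem:flip} shows that it multiplies $XY$ by at least $(K-1)/(2r+4)\geq2$.

We have $1/\lambda\geq r+1$ at the start and after each light move. Hence $\lambda\leq1/2$ before each of the first $r$ heavy moves. Since $XY>2^{-r}$ at the start and $XY\leq1$ always, there are in fact fewer than $r$ heavy moves. So no move decreases $XY$.
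\end{proof}

The next proof follows the approximation and peeling procedures of~\cite{KZ}. The count $j^j$ in it is the classical one of Erd\H{o}s and Lov\'asz~\cite{EL}.

\begin{theorem}\label{thm:thick}
If $K\geq8\log_2(1/p)+33$, then $\Delta$ is strictly pure-EKR.
\end{theorem}

\begin{proof}
Let $\calF$ be intersecting with $\mu(\calF)\geq p$. Put $b=\lceil\log_2(1/p)\rceil+1$ and $\eta=1/(4b+8)$. Then $2^{-b}\leq p/2$, $K\geq8b+17$ and $\eta K>2$.

First we cover most of $\calF$ by stars of small faces. Suppose $\calH\subseteq\calF$ has $\mu(\calH)>2^{-b}$. Start with $A=\emptyset$. While some $v\notin A$ has share greater than $\eta$ in $\calH\cap\calS_A$, add $v$ to $A$. By Lemma~\ref{lem:flip}, each addition more than doubles the density of $\calH\cap\calS_A$ in $\calS_A$. We therefore stop with $|A|<b$ and with a family $\calF_A=\calH\cap\calS_A$ of density greater than $2^{-b}$ in $\calS_A$, in which all vertices outside $A$ have share at most $\eta$. Begin with $\calH=\calF$, remove $\calF_A$ from $\calH$, and repeat. This produces a family $\calA$ of faces whose stars cover $\calF$ up to measure $p/2$.

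We claim that $\calA$ is intersecting. Suppose $A,B\in\calA$ are disjoint, where we allow $A=B=\emptyset$. As $b\eta<1/2$, at least half of the members of $\calF_A$ are disjoint from $B$. They form a family of density greater than $2^{-b-1}$ in $\Omega(A,B)$, in which vertices outside $A$ have share at most $2\eta$. The same holds with $A$ and $B$ exchanged. Lemma~\ref{lem:greedy} with $r=2b+2$ now gives two disjoint members of $\calF$, which is impossible.

Next, for $j=b,b-1,\ldots,2$ in turn, we remove the faces of size $j$ from $\calA$ as follows. While some member has a proper subset that meets every member, replace it by that subset. The family stays intersecting and the union of its stars does not shrink. When this stops, every proper subset $S$ of a member is disjoint from some member $B_S$, and $|B_S|\leq j$. Any member that contains $S$ also contains a vertex of $B_S$. So every member of size $j$ is reached from $\emptyset$ by $j$ successive choices with at most $j$ options each. There are thus at most $j^j$ such members, and we discard them.

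By Lemma~\ref{lem:flip}, the discarded stars have total measure at most
$$p\sum_{j=2}^{b}\frac{j^j}{K^{j-1}}\leq\frac{8p}{K}<\frac p4,$$
since the ratio of consecutive terms is at most $eb/K<1/2$. What remains is an intersecting family of singletons, which has at most one member. Hence $\mu(\calF\setminus\calS_v)\leq3p/4$ for some vertex $v$. Finally $(3/4)^{K-2}<p$, so Corollary~\ref{cor:gap} gives $\calF=\calS_v$.
\end{proof}

\section{Dissections and lattice paths}\label{sec.paths}

The vertices of $\Delta_{m,n}$ are the diagonals that occur in some $(m+2)$-angulation, and its faces are the non-crossing sets of these. It is flag. It is $(m+1)$-thick, because deleting a diagonal from a facet leaves a $(2m+2)$-gon, which can be halved in $m+1$ ways. Put
$$\kappa=\frac1{m+1},\qquad w=\kappa(1-\kappa)^m,$$
so that $\kappa/e<w\leq\kappa/2$. We have
$$\frac{\Cat_n}{\Cat_{n-1}}=(m+1)\prod_{i=1}^m\left(\frac{m+1}{m}-\frac{2m+2-i}{m(mn+2-i)}\right),$$
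which increases strictly with $n$ and tends to $1/w$. A diagonal with $j$ cells on one side lies in $\Cat_j\Cat_{n-j}$ facets. It follows that the largest stars are those of the ears, that $p>w$, and that as $n\to\infty$,
\begin{equation}\label{eq:stars}
\mu(\calS_v)=w+o(1)\ \text{ for ears},\qquad \mu(\calS_v)\leq (m+1)w^2+o(1)\leq\frac w2+o(1)\ \text{ otherwise}.
\end{equation}

\begin{corollary}\label{cor:largem}
If $m\geq97$, then $\Delta_{m,n}$ is strictly pure-EKR for all $n\geq2$. There is an absolute constant $m_0$ such that $\Delta^m(\Phi)$ is strictly pure-EKR for all $m\geq m_0$ and all finite crystallographic root systems $\Phi$.
\end{corollary}

\begin{proof}
Let $K=m+1$. For $\Delta_{m,n}$ we have $p>1/(eK)$, and $K\geq8\log_2(eK)+33$ for $K\geq98$. So Theorem~\ref{thm:thick} applies.

For the second claim it suffices to show that $1/p=O(K)$ uniformly in $\Phi$. We use the following facts from~\cite{FR05}. The complex $\Delta^m(\Phi)$ is pure, flag and $K$-thick, and it is the join of the complexes of the irreducible components of $\Phi$. The link of a negative simple root is the complex of the root system obtained by deleting the corresponding node of the Dynkin diagram. For irreducible $\Phi$, the number of facets is a polynomial in $m$ with positive coefficients whose degree is the rank. It equals $\binom{Kn}{n}=(mn+1)\Cat_n$ in types $B_n$ and $C_n$, and $\bigl(1+\frac{2m(n-1)}n\bigr)\binom{K(n-1)}{n-1}$ in type $D_n$.

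We may therefore assume that $\Phi$ is irreducible. Comparing ranks $n$ and $n-1$ gives $1/p\leq4eK$ in the classical types. In each of the five exceptional types, comparing degrees gives $1/p=O(K)$.
\end{proof}

From now on $m$ is fixed, and implied constants may depend on it.

\subsection{The path of a dissection}
Label the vertices of the polygon $0,1,\ldots,mn+1$ in cyclic order. We build a dissection with the help of a {\em stack} of vertices $z_0<z_1<\cdots<z_h$, whose {\em height} is $h$. Initially the stack is $0,1$. An {\em $E$ step} pushes the next vertex of the polygon. An {\em $N$ step}, which requires $h>m$, draws the chord $(z_{h-m-1},z_h)$ and deletes the $m$ stack vertices between its ends. So $E$ raises the height by one and $N$ lowers it by $m$.

Each $(m+2)$-angulation arises from exactly one path with $mn$ steps $E$ and $n$ steps $N$ along which the height stays positive. This path is the post-order reading of the dual tree, and its last step draws the side $(0,mn+1)$. Read backwards, these are the $\nu$-Dyck paths of~\cite{BY} for $\nu=(NE^m)^n$.

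\begin{example}
For $m=2$ and $n=3$, the quadrangulation $\{(1,4),(4,7)\}$ of the octagon has the path $EEENEEENN$. After the first $N$ step the stack is $0,1,4$, and after the second it is $0,1,4,7$.
\end{example}

\begin{definition}
A prefix of a path is in {\em state} $(h,r)$ if it ends at height $h$ and $r$ steps $N$ remain. In that case $\ell=(m+1)r-h+1$ steps remain in total. Let $c(h,r)$ be the number of ways to complete the path, which is positive for $1\leq h\leq mr+1$ and is taken to be zero otherwise. For $r\geq1$, let
$$\theta(h,r)=\frac{c(h-m,r-1)}{c(h,r)}=1-\frac{c(h+1,r)}{c(h,r)}$$
be the probability under $\mu$ that the next step is $N$.
\end{definition}

\begin{lemma}\label{lem:theta}
We have $\theta(h,r)\leq r/\ell$. The limits $\theta(h)=\lim_{r\to\infty}\theta(h,r)$ exist and satisfy
\begin{equation}\label{eq:product}
\theta(h)\prod_{i=h-m}^{h-1}(1-\theta(i))=w\qquad(h>m).
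\end{equation}
For every $\varepsilon>0$ there is $\sigma>0$ such that $|\theta(h,r)-\theta(h)|\leq\varepsilon$ whenever $1\leq h\leq\sigma r$.
\end{lemma}

\begin{proof}
If a completion begins with $N$, then exchanging this step with any of its $\ell-r$ steps $E$ gives a completion that begins with $E$. Each of the latter arises at most $r$ times. Hence $(\ell-r)\theta(h,r)\leq r(1-\theta(h,r))$, which is the first claim.

We have $c(1,r)=\Cat_r$ and $c(h+1,r)=c(h,r)-c(h-m,r-1)$. By induction on $h$, the ratio $c(h,r)/\Cat_r$ tends to a limit $y_h$, and $y_h>0$ because $r/\ell\to\kappa<1$. Thus $1-\theta(h)=y_{h+1}/y_h$ for all $h\geq1$, and $\theta(h)=wy_{h-m}/y_h$ for $h>m$. The product~\eqref{eq:product} telescopes.

For $h\geq1$ we have $c(h,r)=\sum_{j\geq h}c(j-m,r-1)$. The tail sums of a log-concave sequence without internal zeros are log-concave, so by induction on $r$ the sequence $c(h,r)$ is log-concave in $h$. Therefore $\theta(h,r)$ and $\theta(h)$ are nondecreasing in $h$. By~\eqref{eq:product}, the limit $x$ of $\theta(h)$ satisfies $x(1-x)^m=w$. The only solution in $[0,1]$ is $x=\kappa$.

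Choose $h_0$ with $\theta(h_0)\geq\kappa-\varepsilon/2$. If $\sigma$ is small, then $r\geq1/\sigma$ is large, so $|\theta(h,r)-\theta(h)|\leq\varepsilon/2$ for $h\leq h_0$. For $h_0<h\leq\sigma r$ we get
$$\kappa-\varepsilon\leq\theta(h_0,r)\leq\theta(h,r)\leq\frac{1}{m+1-\sigma}\leq\kappa+\frac\varepsilon2,$$
while $\kappa-\varepsilon/2\leq\theta(h)\leq\kappa$.
\end{proof}

The condition $h\leq\sigma r$ usually holds until a bounded number of steps remain.

\begin{lemma}\label{lem:tail}
For all $\sigma,\varepsilon>0$ there is $k$ such that, for every $n$, a uniformly random path visits a state with $r\geq k$ and $h>\sigma r$ with probability at most $\varepsilon$.
\end{lemma}

\begin{proof}
Write $\beta(a,j)=\binom aj\kappa^j(1-\kappa)^{a-j}$ and $L=(m+1)n+1-\ell$. By the cycle lemma, there are $\frac hL\binom{L}{n-r}$ prefixes in state $(h,r)$. Also $c(h,r)\leq\binom\ell r$, and $\Cat_n\kappa^n(1-\kappa)^{mn+1}$ is of order $n^{-3/2}$. So this state is visited with probability
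$$O\Bigl(n^{3/2}\,\frac hL\,\beta(L,n-r)\,\beta(\ell,r)\Bigr).$$
If $r\leq n/2$, then $L\geq n/2$ and $\beta(L,n-r)=O(n^{-1/2})$, and we use $h\leq mr+1$. If $r>n/2$, we use $h\leq L$. In both cases the probability is $O(r^{3/2}\beta(\ell,r))$.

Since $r-\kappa\ell=\kappa(h-1)$, Hoeffding's inequality gives $\beta(\ell,r)\leq e^{-ar}$ when $h>\sigma r$ and $r$ is large, where $a=a(m,\sigma)>0$. The sum over $h$ and over $r\geq k$ is $O(\sum_{r\geq k}r^{5/2}e^{-ar})$, which tends to zero as $k\to\infty$.
\end{proof}

\section{Faces as projections}\label{sec.model}

Let $\Delta$ be a finite flag complex. Let $\Gamma$ be the group with a generator $u_v$ for each vertex $v$, subject only to the relations that the generators of adjacent vertices commute. We work in the group von Neumann algebra of $\Gamma$. Its trace $\tau$ extracts the coefficient of the identity, and we put $\langle a,b\rangle=\tau(b^*a)$ and $\|a\|_2^2=\langle a,a\rangle$. For projections $P$ and $Q$, the projections $P\vee Q$ and $P\wedge Q$ onto the closed sum and the intersection of their ranges satisfy Kaplansky's formula
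\begin{equation}\label{eq:kaplansky}
\tau(P\vee Q)+\tau(P\wedge Q)=\tau(P)+\tau(Q).
\end{equation}

Multiplying the generators by complex numbers of modulus one defines an automorphism that preserves $\tau$. Averaging over the rotations of a single $u_v$ gives
\begin{equation}\label{eq:once}
\tau(ayb)=\tau(y)\tau(ab)
\end{equation}
whenever $y$ is a function of $u_v$, and $a,b$ lie in the von Neumann algebra of the other generators.

A word in the vertices of $\Delta$ is {\em reduced} if any two occurrences of a letter $v$ are separated by a different letter that is not adjacent to $v$. We identify words that differ by exchanges of consecutive letters which are adjacent in $\Delta$. Let $W$ be the set of reduced words. The letters that can come first in $g\in W$ are its {\em initial letters}, and they form a face.

For $g=v_1\cdots v_k\in W$, consider products $y_1\cdots y_k$ in which $y_i$ is a function of $u_{v_i}$ of trace zero. By the normal form theorem for graph products of groups~\cite{Gre}, such products are orthogonal for different $g$, and for the same $g$ they satisfy
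\begin{equation}\label{eq:normal}
\langle y_1\cdots y_k,\,y_1'\cdots y_k'\rangle=\prod_i\langle y_i,y_i'\rangle.
\end{equation}

\begin{definition}
For $0<s<1$, let $q_v(s)$ be the spectral projection of $u_v$ on the arc $\{e^{2\pi ix}:0\leq x<s\}$. It has trace $s$ and increases with $s$. For a family $\calA$ of faces and $0<\omega<1/2$, put
$$Q_\omega(\calA)=\bigvee_{A\in\calA}\ \prod_{v\in A}q_v(\omega).$$
\end{definition}

Given numbers $s_v\in(0,1)$, put $\xi_v=(q_v(s_v)-s_v)/\sqrt{s_v(1-s_v)}$ and $\xi_g=\xi_{v_1}\cdots\xi_{v_k}$. The elements $\xi_g$ are orthonormal. Since $\xi_v^2$ is a linear combination of $1$ and $\xi_v$, they span the algebra generated by the $q_v(s_v)$. So any projection obtained from the $q_v(s_v)$ by joins, meets and complements has an $L^2$ expansion $\sum_gc_g\xi_g$.

\subsection{An upper bound for intersecting families}
If all vertices are adjacent, then $\tau(Q_\omega(\calA))$ is the $\omega$-biased measure of the up-set generated by $\calA$. The next result extends the spectral proof of the biased Erd\H{o}s--Ko--Rado theorem and its stability version~\cite{Fri,FKN} to noncommuting variables.

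\begin{proposition}\label{prop:hoffman}
Let $\calA$ and $\calB$ be cross-intersecting families of faces, and put $\alpha=\tau(Q_\omega(\calA))$ and $\beta=\tau(Q_\omega(\calB))$.
\begin{itemize}
\item[1.] We have $\min(\alpha,\beta)\leq\omega$.
\item[2.] For every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$ and $w$, with the following property. If $|\omega-w|\leq\delta$ and $\alpha,\beta\geq w-\delta$, then for some vertex $v$,
$$\tau\bigl(Q_\omega(\{A\in\calA:v\notin A\})\bigr)\leq\varepsilon.$$
\end{itemize}
\end{proposition}

\begin{proof}
Take all $s_v=\omega$, and write $q_v=q_v(\omega)$ and $t=\omega/(1-\omega)<1$. Expand $Q=Q_\omega(\calA)=\sum c_g\xi_g$ and $R=Q_\omega(\calB)=\sum d_g\xi_g$. Let $\phi$ be the automorphism that negates every generator. Then $q_v\phi(q_v)=0$, so $\langle\xi_v,\phi(\xi_v)\rangle=-t$. If two faces $A$ and $B$ share a vertex, then $\prod_{v\in A}q_v$ and $\prod_{v\in B}\phi(q_v)$ have orthogonal ranges. Hence $Q\phi(R)=0$, and~\eqref{eq:normal} gives
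$$0=\langle Q,\phi(R)\rangle=\alpha\beta+\sum_{|g|\geq1}(-t)^{|g|}c_g\overline{d_g}.$$
Let $\rho=\sum_{|g|\geq2}|c_g|^2$. Since $Q$ is a projection, $\sum_{|g|\geq1}|c_g|^2=\alpha(1-\alpha)$, and similarly for $R$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:hoffman}
\alpha^2\beta^2\leq t^2\bigl(\alpha(1-\alpha)-(1-t^2)\rho\bigr)\beta(1-\beta).
\end{equation}
This is impossible if $\alpha,\beta>\omega$, which proves the first part.

For the second part, consider any sequence of examples with $\delta\to0$. Recall that $0<w\leq1/4$. By~\eqref{eq:hoffman} we have $\alpha,\beta\to w$ and $\rho\to0$. The coefficients $c_v=\tau(Q\xi_v)$ are real, and $L=\sum_vc_v\xi_v$ satisfies $\|Q-\alpha-L\|_2\to0$. In particular $\sum c_v^2\to w(1-w)$.

By~\eqref{eq:once}, a product of the $\xi_v$ in which some letter occurs exactly once has trace zero. Therefore $\tau(L^4)=O((\sum c_v^2)^2)=O(1)$, and
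$$\tau(L^3)=\frac{1-2\omega}{\sqrt{\omega(1-\omega)}}\sum_vc_v^3.$$
Put $a=Q-\alpha$. The identity $\tau(a^3-L^3)=\tau((a-L)(a^2+aL+L^2))$ and the Cauchy--Schwarz inequality show that $\tau(L^3)$ has the same limit as $\tau(a^3)=\alpha(1-\alpha)(1-2\alpha)$. So $\sum c_v^3\to(w(1-w))^{3/2}$.

As $\sum c_v^3\leq(\max c_v)\sum c_v^2$, the largest coefficient $c_v$ tends to $\sqrt{w(1-w)}$. For this $v$,
$$\tau(Q(1-q_v))=\alpha(1-\omega)-c_v\sqrt{\omega(1-\omega)}\longrightarrow0.$$
The projection $Q'=Q_\omega(\{A\in\calA:v\notin A\})$ satisfies $Q'\leq Q$ and does not involve $u_v$. Hence $(1-\omega)\tau(Q')=\tau(Q'(1-q_v))\leq\tau(Q(1-q_v))\to0$.
\end{proof}

\subsection{A lower bound from lattice paths}
We need one exact computation. It is essentially Dymara's formula for the zeroth weighted $L^2$-Betti number of a right-angled Coxeter group~\cite{Dym}, and the alternating sum in it is Shearer's polynomial~\cite{She}.

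\begin{lemma}\label{lem:euler}
Let $V$ be a set of vertices, and let $s_v\in(0,1)$ for $v\in V$. The trace of $P=1-\bigvee_{v\in V}q_v(s_v)$ is either zero or
$$I=\sum_{\text{faces }A\subseteq V}(-1)^{|A|}\prod_{v\in A}s_v.$$
\end{lemma}

\begin{proof}
Expand $P=\sum c_g\xi_g$ over the reduced words in $V$. Put $t_v=s_v/(1-s_v)$, and let the weight $t_g$ be the product of $t_v$ over the letters of $g$. If $v$ is not initial in $g$, then $P$ is orthogonal to $q_v(s_v)\xi_g=s_v\xi_g+\sqrt{s_v(1-s_v)}\,\xi_{vg}$. So $c_{vg}=-\sqrt{t_v}\,c_g$, and
$$\tau(P)=\|P\|_2^2=\tau(P)^2\sum_gt_g.$$
If $\tau(P)\neq0$, then $G=\sum_gt_g$ is finite and $\tau(P)=1/G$.

Fix a face $A\subseteq V$. Every reduced word is uniquely a subset of $A$ followed by a reduced word with no initial letter in $A$. Hence the words in which all letters of $A$ are initial have total weight $G\prod_{v\in A}t_v/(1+t_v)=G\prod_{v\in A}s_v$. Only the empty word has no initial letter, so inclusion--exclusion gives $1=GI$.
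\end{proof}

Now let $\Delta$ be $\Delta_{m,n}$, or any flag complex that contains it as an induced subcomplex.

\begin{proposition}\label{prop:domination}
Let $w<\omega<1/2$ and $\varepsilon>0$. There is $k$ such that for all large $n$ there exist a set $\calG$ of $(m+2)$-angulations with $\mu(\calG)\geq1-\varepsilon$, and faces $A(T)\subseteq T$ for $T\in\calG$, with the following properties.
\begin{itemize}
\item[1.] Every diagonal of $T\setminus A(T)$ has an end among the last $m(k-1)+1$ vertices of the polygon.
\item[2.] Every $\calH\subseteq\calG$ satisfies $\mu(\calH)\leq\tau\bigl(Q_\omega(\{A(T):T\in\calH\})\bigr)$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\sigma<1/2$ as in Lemma~\ref{lem:theta} for the error $(\omega-w)/(m+1)$, and then $k$ as in Lemma~\ref{lem:tail}. Stop each path at its first state with $h>\sigma r$. This happens before its last step. The stopped paths are the leaves of a finite tree of prefixes. At each inner node $\theta(h,r)\leq r/\ell<1$, so an $E$ step is possible there.

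For a node $x$, let $A(x)$ be the set of diagonals drawn so far, and let $\mu(x)$ be the probability that a random path begins with $x$. Let $A(T)=A(x)$, where $x$ is the leaf of $T$. Let $\calG$ consist of the dissections that stop with $r<k$. Then $\mu(\calG)\geq1-\varepsilon$. The first property holds because at most $m(k-1)$ steps $E$ remain.

Next we attach projections to the nodes. Let $x$ be a node with stack $z_0,\ldots,z_h$. For $1\leq i\leq h$, let $x_i$ be the longest prefix of $x$ of height $i$, so that $x_h=x$. For $i<h$ the prefix $x_i$ is followed by an $E$ step, and its stack is $z_0,\ldots,z_i$. Whenever $x_i$ is an inner node, let $\theta_i$ be the probability of an $N$ step at $x_i$. Thus $\theta_i=0$ for $i\leq m$. For $i>m$ an $N$ step at $x_i$ would draw $e_i=(z_{i-m-1},z_i)$, and we set
$$s_i=\theta_i\prod_{j=i-m}^{i-1}(1-\theta_j).$$
The number $s_i$ depends only on $x_i$. By Lemma~\ref{lem:theta} and the choice of $\sigma$ we have $0<s_i\leq\omega$.

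Define $P_x$ recursively by $P_\emptyset=1$, $P_{xE}=P_x$ and $P_{xN}=P_x\,q_{e_h}(s_h)$. The factors commute, since the diagonals drawn do not cross, and
\begin{equation}\label{eq:below}
P_x\leq\prod_{v\in A(x)}q_v(\omega).
\end{equation}
Put $I_j=\prod_{i\leq j}(1-\theta_i)$. For $i>m$ we have $s_iI_{i-m-1}=\theta_iI_{i-1}$. Induction along the tree now shows that
\begin{equation}\label{eq:mass}
\mu(x)=\tau(P_x)\,I_{h-1}.
\end{equation}
Indeed, an $E$ step multiplies both sides by $1-\theta_h$. An $N$ step multiplies the left side by $\theta_h$, and changes the right side to $\tau(P_x)s_hI_{h-m-1}=\tau(P_x)\theta_hI_{h-1}$.

Let $R_x=\bigvee_{m<i<h}q_{e_i}(s_i)$. Two distinct diagonals $e_i$ and $e_j$ cross exactly when $|i-j|\leq m$. So the alternating sums of Lemma~\ref{lem:euler} for the sets $\{e_{m+1},\ldots,e_i\}$ obey the recurrence $I_i=I_{i-1}-s_iI_{i-m-1}$, with initial values $I_0=\cdots=I_m=1$. The products $I_i$ obey it as well, and hence $\tau(1-R_x)\leq I_{h-1}$. No $e_i$ equals or crosses a diagonal of $A(x)$. Thus $P_x$ commutes with each $q_{e_i}(s_i)$, and~\eqref{eq:once} and~\eqref{eq:mass} give
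\begin{equation}\label{eq:piece}
\tau(P_x)-\tau(P_xR_x)=\tau(P_x)\,\tau(1-R_x)\leq\mu(x).
\end{equation}

Order the leaves lexicographically, with $N$ before $E$. For a leaf $x$ let $U_x=\bigvee_{y<x}P_y$. For $m<i<h$, extend $x_iN$ by $E$ steps until a leaf $y$ is reached. Then $y<x$ and
$$P_y=P_{x_i}\,q_{e_i}(s_i)\geq P_x\,q_{e_i}(s_i).$$
Therefore $P_xR_x\leq P_x\wedge U_x$. By~\eqref{eq:kaplansky} and~\eqref{eq:piece},
\begin{equation}\label{eq:increment}
\tau(U_x\vee P_x)-\tau(U_x)=\tau(P_x)-\tau(P_x\wedge U_x)\leq\mu(x).
\end{equation}
The leaf made of $E$ steps alone has $P_x=1$, so the left sides of~\eqref{eq:increment} sum to one over all leaves. So do the right sides. Hence equality holds in~\eqref{eq:increment} for every leaf.

Finally, take any set of leaves and join their projections one at a time in increasing order. When $P_x$ is added, the current join is at most $U_x$. By~\eqref{eq:kaplansky} the trace grows by at least $\tau(P_x)-\tau(P_x\wedge U_x)=\mu(x)$. Applied to the leaves of the members of $\calH$, and combined with~\eqref{eq:below}, this gives the second property.
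\end{proof}

\section{Intersecting families of dissections}\label{sec.main}

Proposition~\ref{prop:domination} forgets a few diagonals, so the faces $A(T)$ of an intersecting family need not intersect. We will correct this by prescribing the dissections in two small regions, and we first check that this costs little. Write $\mu(\calF\mid A)$ for the density of $\calF\cap\calS_A$ in $\calS_A$.

\begin{definition}
A face $A$ of $\Delta_{m,n}$ is {\em closed} if each of its diagonals cuts off a polygon that $A$ divides into $(m+2)$-gons.
\end{definition}

Equivalently, at most one cell of $A$ is not an $(m+2)$-gon. The link of a closed face is therefore the complex $\Delta_{m,n-|A|}$ of the remaining cell. In particular $\mu(\calS_A)=\Cat_{n-|A|}/\Cat_n$, which tends to $w^{|A|}$ when $|A|$ is fixed. If a union of closed faces is a face, then it is closed.

\begin{lemma}\label{lem:average}
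Fix $b$ and $M$. Let $A_1,\ldots,A_M$ be closed faces of size at most $b$ whose pairwise intersections all equal a closed face $Y$. Then for every family $\calF$, uniformly as $n\to\infty$,
$$\Bigl|\frac1M\sum_{i=1}^M\mu(\calF\mid A_i)-\mu(\calF\mid Y)\Bigr|\leq(Mw^b)^{-1/2}+o(1).$$
\end{lemma}

\begin{proof}
Give $\calS_Y$ the uniform measure, and let $f_i$ be the multiple of the indicator of $\calS_{A_i}$ that has mean one. The mean of $f_i^2$ is at most $w^{-b}+o(1)$. For $i\neq j$, the mean of $f_if_j$ is $1+o(1)$ if $A_i\cup A_j$ is a face, and zero otherwise. So $\frac1M\sum f_i$ has variance at most $(Mw^b)^{-1}+o(1)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{thm:stability}
Fix $m\geq1$. Let $\calF_n$ be intersecting families of facets of $\Delta_{m,n}$ with $\mu(\calF_n)\geq w-o(1)$. Then there are ears $v_n$ such that the symmetric difference of $\calF_n$ and $\calS_{v_n}$ has measure $o(1)$.
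\end{theorem}

\begin{proof}
Fix $0<\varepsilon<w/20$, and take $\delta<\varepsilon$ as in Proposition~\ref{prop:hoffman}. Put $\omega=w+\delta$, and take $k$ as in Proposition~\ref{prop:domination} for the error $\delta/2$. Let $n$ be large and write $\calF=\calF_n$.

For a vertex $a$ of the polygon, consider the ear and the fan
$$e(a)=(a-1,a+m),\qquad F(a)=\{(a,a+im+1):1\leq i\leq k\}.$$
The ear $e(a)$ crosses every diagonal of $F(a)$. For vertices $a$ and $a'$ whose arcs $[a-1,a+km+1]$ and $[a'-1,a'+km+1]$ are disjoint, form the closed faces
$$D=\{e(a)\}\cup F(a'),\qquad D'=\{e(a')\}\cup F(a).$$
Call the pair $(a,a')$ {\em good} if $\mu(\calF\mid D)$ and $\mu(\calF\mid D')$ are both at least $\mu(\calF)-\delta/4$. By Lemma~\ref{lem:average} with $Y=\emptyset$, a collection of pairs with disjoint arcs contains only a bounded number that are not good. So for large $n$ we can find any prescribed number of good pairs with disjoint arcs.

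First we associate a diagonal $v$ with each good pair. Apply Proposition~\ref{prop:domination} to the link of $D$, labelling the remaining cell so that $a+km$ is its last vertex. Let $\calH$ be the set of members of $\calF\cap\calS_D$ whose restrictions to this cell lie in $\calG$, and let $\calA=\{A(T):T\in\calH\}$. Define $\calH'$ and $\calB=\{A'(T'):T'\in\calH'\}$ in the same way from $D'$, with last vertex $a'+km$.

We claim that $\calA$ and $\calB$ are cross-intersecting. Let $T\in\calH$ and $T'\in\calH'$, and let $d\in T\cap T'$. Every diagonal of $D$ crosses a diagonal of $D'$, so $d\notin D$. If $d\notin A(T)$, then $d$ has an end among $a+m,\ldots,a+km$. The only diagonals of $T'$ with such an end belong to $F(a)$, and these cross $e(a)\in T$. Hence $d\in A(T)$. By symmetry $d\in A'(T')$, which proves the claim.

By Proposition~\ref{prop:domination}, both $\tau(Q_\omega(\calA))$ and $\tau(Q_\omega(\calB))$ are at least $\mu(\calF)-3\delta/4\geq w-\delta$. The first part of Proposition~\ref{prop:hoffman} gives
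\begin{equation}\label{eq:upper}
\mu(\calF)\leq w+2\varepsilon.
\end{equation}
Let $v$ be the diagonal given by the second part. By Proposition~\ref{prop:domination} again, the $T\in\calH$ with $v\notin A(T)$ have density at most $\varepsilon$ in $\calS_D$. So those with $v\in A(T)$ have density at least $w-2\varepsilon$. In particular $v$ is a diagonal of the remaining cell of $D$, and by~\eqref{eq:stars} it is an ear of that cell. Thus $D+v$ is a closed face of size $k+2$, and
\begin{equation}\label{eq:dense}
\mu(\calF\mid D+v)\geq1-3\varepsilon/w.
\end{equation}

Next we show that many good pairs yield the same ear. Let $M$ be large in terms of $m$, $k$ and $\varepsilon$. By the sunflower lemma~\cite{ER}, among sufficiently many good pairs with disjoint arcs there are $M$ whose faces $D_i+v_i$ have all pairwise intersections equal to one set $Y$. The $D_i$ are disjoint, so an element of $Y$ equals $v_i$ for all but at most one $i$. Hence $|Y|\leq1$. Suppose $Y=\{v\}$ and $v$ is not an ear of the whole polygon. Then $v$ cuts off a polygon with at most $m(k+2)+2$ vertices that contains a diagonal from each of $M-1$ disjoint faces $D_i$. This is impossible for large $M$. So $Y$ is empty or consists of an ear, and in both cases it is closed.

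Lemma~\ref{lem:average} and~\eqref{eq:dense} now give $\mu(\calF\mid Y)\geq1-4\varepsilon/w$. By~\eqref{eq:upper}, $Y$ is not empty. Therefore $Y=\{v\}$ for an ear $v$ with $\mu(\calS_v\setminus\calF)\leq4\varepsilon+o(1)$, and~\eqref{eq:upper} gives $\mu(\calF\setminus\calS_v)\leq6\varepsilon+o(1)$. As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $m,n\geq2$, and suppose that $m\geq97$ or $n\geq n_0$. Then an intersecting family of $(m+2)$-angulations of the $(mn+2)$-gon has at most $\Cat_{n-1}$ members, with equality only for the star of an ear.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:largem}, it suffices to treat each of the finitely many values $2\leq m\leq96$ for large $n$. Let $\calF$ be an intersecting family of maximum size, so that $\mu(\calF)\geq p>w$. By Theorem~\ref{thm:stability}, there is an ear $v$ with $\mu(\calF\setminus\calS_v)<w^2<p^2$. The complex $\Delta_{m,n}$ is $3$-thick, so Corollary~\ref{cor:gap} with $K=3$ gives $\calF=\calS_v$.
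\end{proof}

\begin{remark}
The hypothesis $m\geq2$ is used only in the last step, through Proposition~\ref{prop:expansion}. In a $2$-thick complex that proposition cannot hold with an exponent greater than one. In the boundary of a cross-polytope, each facet is disjoint from exactly one other, so there are cross-intersecting families with $Y=1-X$ and $0<X<1$.
\end{remark}

\end{document}
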